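\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\operatorname{E}}

\title{A Short Proof for Differentially Private $F_0$ Linear Sketching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding the GF(2)-linear sketches of two sets gives a sketch of their symmetric difference. Pagh and Stausholm (ICDT 2021) proved that such a sketch can be small, fast and differentially private, and still reveal the approximate weight $\Vert x\circ w\Vert_1$ of an input $x\in\{0,1\}^u$, for public weights $w\in(0,1]^u$. We reprove their theorem in about a page, for the same sketch of $O(\log^2(u)\varepsilon^{-2}\beta^{-2})$ bits. The proof has two steps:
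\begin{enumerate}
\item Whatever the weights are, every event for the noisy sketch is at most $e\sqrt{u}$ times as likely as it is for a vector of \emph{independent} bits, whose biases depend on the input only through its weight. Hence Hoeffding's inequality applies.
\item Each subsampling level gives a lower bound on the weight, and the largest of these bounds is accurate. Hence the estimator need not identify a good level or detect small inputs.
\end{enumerate}
The argument also gives a better bound. At relative error $\beta$, the additive error drops from $O(\log(u)\varepsilon^{-2}\beta^{-2})$ to $O(\log(u)\varepsilon^{-2}\beta^{-1})$.
\end{abstract}

\section{Introduction}

Counting the distinct elements of a data set from a small summary, or \emph{sketch}, is a basic task in data management. If the sketch is linear, then summaries made at different times or places can be compared. If it is also \emph{differentially private}~\cite{DMNS06}, then it can be published before anyone knows which comparisons will be wanted.

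\medskip
{\bf Example.} Two regions each keep a register of the households that receive a subsidy, and every household in the country has a public weight. An auditor wants the total weight of the households that appear in exactly one register. Each region publishes a private sketch, and the auditor works with the sum of the two.
\medskip

Formally, a subset of $U=\{1,\dots,u\}$ is given by its characteristic vector $x$, and weights $w\in(0,1]^u$ are public. The quantity to be estimated is the \emph{weighted $F_0$}, that is, $\Vert x\circ w\Vert_1=\sum_j x_jw_j$. Pagh and Stausholm~\cite{PS21} solved this problem with the \emph{noisy KOR sketch}, which applies subsampling and randomized response~\cite{Warner65} to the parity sketch of Kushilevitz, Ostrovsky and Rabani~\cite{KOR98}. We give a short proof of their main theorem, in the following form.

\begin{theorem}[Noisy KOR sketch]\label{thm:main}
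Fix $u\ge2$, $w\in(0,1]^u$, $0<\beta<1$ and $0<\varepsilon=O(1)$. There are a distribution $\mathcal H$ on $\tau\times u$ matrices over {\em GF(2)}, with $\tau=O(\log^2(u)\varepsilon^{-2}\beta^{-2})$, and a distribution $\mathcal N_\varepsilon$ on $\{0,1\}^\tau$, with these properties:
\begin{enumerate}
\item Let $x\in\{0,1\}^u$, and draw $H\sim\mathcal H$ and $\varphi\sim\mathcal N_\varepsilon$ independently. An estimate $\hat w$, computed from $Hx+\varphi$ in time $O(\tau)$, satisfies with probability at least $1-1/u$
\[
\bigl|\hat w-\Vert x\circ w\Vert_1\bigr|<\beta\Vert x\circ w\Vert_1+O\bigl(\log(u)\varepsilon^{-2}\beta^{-1}\bigr).
\]
\item Fix any $H$ in the support of $\mathcal H$. The mechanism $x\mapsto Hx+\varphi$ with $\varphi\sim\mathcal N_\varepsilon$ is $\varepsilon$-differentially private. It runs in time $O(\Vert x\Vert_0\log(u)+\tau)$, the sampling of $\varphi$ included.
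\end{enumerate}
\end{theorem}

Theorem~1 of~\cite{PS21} is the same statement with $\beta^{-2}$ in the additive error, so it follows from this one.

The difficulty is in part~1. Privacy is cheap because each element touches at most one bit, but this makes the bits of the sketch dependent. We observe that the weights and the elements affect the distribution of the sketch only through one number, the count $N$ of elements that survive a first sampling step. If $N$ were Poisson, the bits would be independent. The distribution of $N$ need not be close to Poisson; in the unweighted case $N$ is a constant. But each of its point probabilities is at most $e\sqrt u$ times the Poisson one, and this loss is harmless when the target failure probability is $1/u$. Figure~\ref{fig:overview} lists the steps of the original proof and what replaces them. The only outside results we use are the three textbook facts in Section~\ref{sec:facts}.

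\begin{figure}[t]
\centering\small
\begin{tabular}{|p{2.7cm}|p{6.1cm}|p{5.1cm}|}
\hline
{\bf Task} & {\bf Pagh and Stausholm~\cite{PS21}} & {\bf This paper}\\
\hline\hline
Bias of a bit & A product over the input, found by deferred decisions and later compared with an exponential & An exact exponential in the Poisson model\\
\hline
Concentration & Three nested tail bounds: for occupancy (by negative association), for parities, and for noise & One use of Hoeffding's inequality, transferred by Lemma~\ref{lem:poisson}\\
\hline
Estimation & Intersect intervals, bound the ratio of their endpoints, test it, and treat small inputs separately & Take a maximum (Lemma~\ref{lem:max})\\
\hline
Additive error & $O(\log(u)\varepsilon^{-2}\beta^{-2})$ & $O(\log(u)\varepsilon^{-2}\beta^{-1})$\\
\hline
\end{tabular}
\caption{Two analyses of the noisy KOR sketch. Size, running times and privacy are the same.}
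\label{fig:overview}
\end{figure}

\paragraph*{Applications}
The improvement carries over to the two-party result of~\cite{PS21}, as we check in Section~\ref{sec:merging}.

\begin{corollary}\label{cor:diff}
Two parties who hold $A,B\subseteq U$ and share a random matrix $H$ can each publish an $\varepsilon$-differentially private sketch of $O(\log^2(u)\varepsilon^{-4}\beta^{-2})$ bits, so that the sum of the sketches yields an estimate of $\Delta=\sum_{j\in A\triangle B}w_j$ whose error is below $\beta\Delta+O(\log(u)\varepsilon^{-4}\beta^{-1})$ with probability at least $1-1/u$.
\end{corollary}

For constant $\varepsilon$ and a known bound $m\ge\Delta$, the choice $\beta=\min\{1/2,\sqrt{\log(u)/m}\}$ gives error $O(\sqrt{m\log u}+\log u)$. Balancing the two error terms of~\cite{PS21} gives $\tilde O(m^{2/3})$ instead. Section~\ref{sec:streaming} treats streams with repeated elements.

\section{Related Work}

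The closest work is~\cite{PS21}. The sketch, its privacy proof, the merging rule and the streaming variant are all taken from there. What is new here is the accuracy analysis. Our estimator also has a precursor there: Pagh and Stausholm intersect one confidence interval per level, and the left endpoint of such an intersection is a maximum of lower bounds. We are not aware of another proof of their theorem.

\subsection{Differentially private cardinality estimators}
Earlier private linear sketches for unweighted $F_0$ are due to Mir et al.~\cite{MMNW11} and Kenthapadi et al.~\cite{KKMM13}. Both are slower to initialize than the noisy KOR sketch; see~\cite{PS21} for a comparison. Later, Hehir, Ting and Cormode~\cite{HTC23} applied randomized response to the non-linear Flajolet--Martin sketch. They justify a likelihood estimator by coupling with a Poisson model. That argument is asymptotic, and it needs the number of buckets to be small compared with the square root of the cardinality.

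\subsection{Parity sketches and Poisson approximation}
The idea of passing to a Poisson number of balls, at the price of a square-root factor in all probabilities, is classical; see Mitzenmacher and Upfal~\cite[Section~5.4]{MU05}. Mitzenmacher, Pagh and Pham~\cite{MPP14} used Poisson approximation and logarithmic inversion for the Odd Sketch, which amounts to one level of the KOR sketch without weights or noise. Our concentration argument extends theirs so that a single comparison covers the weights, the levels and the noise. Wang~\cite{Wang23} analyzes a non-private multi-level sketch over finite fields, taking the Poisson model as an assumption.

D\"umbgen and Wellner~\cite{DW20} bound the point probabilities of a sum of independent Bernoulli$(w_j)$ variables by $(1-\max_jw_j)^{-1}$ times the Poisson ones. This is much sharper than our Lemma~\ref{lem:poisson} for small weights, but it gives nothing if some weight is $1$. Lemma~\ref{lem:poisson} is Chernoff's standard calculation followed by Stirling's bound, and we claim no novelty for the inequality itself.

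\subsection{Lower bounds}
A result of McGregor et al.~\cite{MMPRTV10} implies that, for constant $\varepsilon$, two parties cannot privately estimate a symmetric difference of size at most $m$ with worst-case error below $\tilde\Omega(\sqrt m)$; the reduction is described in~\cite[Section~2.3]{PS21}. So the error obtained from Corollary~\ref{cor:diff} is optimal up to logarithmic factors.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $U=[u]$. The characteristic vector of $A\subseteq U$ is $x_A$, and $\Vert x\Vert_0$ counts the non-zero entries of $x$. Sums of bit vectors are over GF(2). For an input $x$ we put
\[
W=\Vert x\circ w\Vert_1\in[0,u].
\]

\subsection{Hashing and model of computation}
The model is that of~\cite{PS21}. Fully random hash functions are supplied by an oracle and do not count towards the size of the sketch. A hash evaluation, a biased coin flip, and an operation on real numbers (including a logarithm) each take constant time. The input is given as a list of its non-zero entries.

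\subsection{Differential Privacy}
\begin{definition}[\cite{DMNS06}]
A randomized mechanism $\mathcal M$ on $\{0,1\}^u$ with finite range is \emph{$\varepsilon$-differentially private} if $\Pr[\mathcal M(x)=y]\le e^\varepsilon\Pr[\mathcal M(x')=y]$ for every output $y$ and all $x,x'$ that differ in one coordinate.
\end{definition}

\subsection{Standard facts}\label{sec:facts}
All three of the following are textbook material; see for example~\cite{MU05}.
\begin{description}
\item[Stirling's bound.] For every integer $r\ge1$ we have $r!\le e\sqrt r\,(r/e)^r$.
\item[Poisson splitting.] Throw a Poisson$(\lambda)$ number of balls independently, each landing in bin $a$ with probability $q_a$. Then the loads of the bins are independent, and that of bin $a$ is Poisson$(\lambda q_a)$.
\item[Hoeffding's inequality~\cite{Hoeffding63}.] The average of $n$ independent $\pm1$ variables deviates from its mean by $t>0$ or more with probability at most $2e^{-nt^2/2}$.
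\end{description}

\section{Techniques}

\subsection{Sketch Description}
Apart from the constant in $n$, this is the sketch of~\cite{PS21}. Set
\begin{equation}\label{eq:param}
p=\frac1{2+\varepsilon},\quad
\rho=1-2p=\frac{\varepsilon}{2+\varepsilon},\quad
\delta=\frac\beta{11},\quad
n=\left\lceil\frac{10\ln u}{\rho^2\delta^2}\right\rceil,\quad
L=\lceil\log_2u\rceil .
\end{equation}
The sketch has $\tau=Ln$ bits, or \emph{cells}, indexed by a \emph{level} $i\in\{0,\dots,L-1\}$ and a position $k\in[n]$. The \emph{scale} of level $i$ is $m_i=2^in$.

To draw $H\sim\mathcal H$, take independent, fully random functions $h\colon U\to[n]$ and $s\colon U\to(0,1]$, and let
\[
H_{(i,k),j}=1\quad\Longleftrightarrow\quad h(j)=k\ \text{ and }\ s(j)/w_j\in\bigl(2^{-i-1},2^{-i}\bigr].
\]
These intervals are disjoint, so every column of $H$ contains at most one 1. The entries of $\varphi\sim\mathcal N_\varepsilon$ are independent, and each is 1 with probability $p$. The published sketch is $y=Hx+\varphi$.

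\subsection{Estimation}
From $y$ we compute the normalized bias $b_i$ of each level, and then the estimate:
\begin{equation}\label{eq:est}
b_i=\frac1{\rho n}\sum_{k=1}^n(-1)^{y_{i,k}},
\qquad\qquad
\hat w=\max_{0\le i<L}\ m_i\ln\frac1{|b_i|+\delta}\enspace.
\end{equation}
We will see that $b_i$ is within $\delta$ of $e^{-W/m_i}$. Adding $\delta$ therefore makes every term of the maximum an underestimate of $W$, so levels of the wrong scale do no harm. The absolute value only keeps the logarithm defined.

\subsection{Application to symmetric difference}\label{sec:merging}
\begin{proof}[Proof of Corollary~\ref{cor:diff} from Theorem~\ref{thm:main}]
Let $\varepsilon'=\varepsilon^2/(2+2\varepsilon)=\Theta(\varepsilon^2)$, so that $\varepsilon'/(2+\varepsilon')=\rho^2$. Draw $H$ with the parameters $\beta$ and $\varepsilon'$. The parties add independent noise vectors $\varphi,\psi\sim\mathcal N_\varepsilon$ of matching length. Each sketch is $\varepsilon$-differentially private by Lemma~\ref{lem:privacy} below, which holds for every $n$. The sum of the sketches is $Hx_{A\triangle B}+(\varphi+\psi)$. The entries of $\varphi+\psi$ are independent and satisfy $\E[(-1)^{\varphi_{i,k}+\psi_{i,k}}]=\rho^2$, so $\varphi+\psi\sim\mathcal N_{\varepsilon'}$. Now apply part~1 of Theorem~\ref{thm:main} with $\varepsilon'$.
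\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Noise level and Differential Privacy Guarantees}

\begin{lemma}\label{lem:privacy}
If every column of $H$ has at most one 1, then $x\mapsto Hx+\varphi$ with $\varphi\sim\mathcal N_\varepsilon$ is $\varepsilon$-differentially private.
\end{lemma}
\begin{proof}
The probability $\Pr[\varphi=y+Hx]$ of an output $y$ is a product of one factor per cell, each equal to $p$ or $1-p$. Changing one coordinate of $x$ changes at most one factor, and $(1-p)/p=1+\varepsilon\le e^\varepsilon$.
\end{proof}

\subsection{Bounding accuracy}
Fix $x$. Call $j$ \emph{active} if $x_j=1$ and $s(j)\le w_j$, and let $N$ be the number of active elements. The elements are active independently, with probabilities $x_jw_j$ that sum to $W$. Let $N^*$ be Poisson with mean $W$.

\begin{lemma}\label{lem:poisson}
For every integer $r\ge0$ we have $\Pr[N=r]\le e\sqrt u\,\Pr[N^*=r]$.
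\end{lemma}
\begin{proof}
For $r=0$ we have $\Pr[N=0]=\prod_j(1-x_jw_j)\le e^{-W}=\Pr[N^*=0]$. For $r\ge1$ we may assume $r\le u$ and $W>0$, as otherwise $\Pr[N=r]=0$. With $z=r/W$,
\[
z^r\Pr[N=r]\le\E[z^N]=\prod_j\bigl(1+x_jw_j(z-1)\bigr)\le e^{W(z-1)}=e^{r-W}.
\]
By Stirling's bound, $\Pr[N=r]\le e^{-W}W^r(e/r)^r\le e\sqrt r\cdot e^{-W}W^r/r!$.
\end{proof}

\begin{lemma}\label{lem:conc}
With probability at least $1-1/u$ we have $|b_i-e^{-W/m_i}|<\delta$ for all levels $i$.
\end{lemma}
\begin{proof}
Only active elements contribute to $Hx$. Given the set of active elements, their values $s(j)/w_j$ are independent and uniform on $(0,1]$. So $y$ is distributed as the outcome of this experiment: throw $N$ balls independently, each landing in cell $(i,k)$ with probability $1/(2m_i)$ and missing all cells with the remaining probability $2^{-L}$; then take the parity of each cell and add $\varphi$. Let $f(r)$ be the probability that the conclusion of the lemma fails when the experiment is run with $r$ balls. By Lemma~\ref{lem:poisson}, the failure probability is
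\[
\E[f(N)]\le e\sqrt u\,\E[f(N^*)].
\]
With $N^*$ balls, Poisson splitting makes the loads of the cells independent, and a load $C$ at level $i$ is Poisson with mean $\lambda=W/(2m_i)$. Since $\E[(-1)^C]=e^{-\lambda}\sum_{c\ge0}(-\lambda)^c/c!=e^{-2\lambda}$ and $\E[(-1)^{\varphi_{i,k}}]=\rho$, the signs $(-1)^{y_{i,k}}$ are then independent with means $\rho e^{-W/m_i}$. Hoeffding's inequality with $t=\rho\delta$ and a union bound over the levels give
\[
\E[f(N^*)]\le2Le^{-n\rho^2\delta^2/2}\le2Lu^{-5}\le2u^{-4}.
\]
Finally, $e\sqrt u\cdot2u^{-4}\le1/u$, because $2e<2^{5/2}\le u^{5/2}$.
\end{proof}

The remaining step is deterministic.

\begin{lemma}\label{lem:max}
If $|b_i-e^{-W/m_i}|<\delta$ for all levels $i$, then $0<W-\hat w<\beta\max\{W,n/2\}$.
\end{lemma}
\begin{proof}
The hypothesis gives $e^{-W/m_i}<|b_i|+\delta<e^{-W/m_i}\bigl(1+2\delta e^{W/m_i}\bigr)$. Taking logarithms and using $\ln(1+t)\le t$, we get for every $i$
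\[
W-2\delta m_ie^{W/m_i}\ <\ m_i\ln\frac1{|b_i|+\delta}\ <\ W .
\]
The right inequality shows that $\hat w<W$. Use the left one at the least $i$ with $m_i\ge W$, which exists because $n\ge2$ gives $m_{L-1}\ge2^L\ge u\ge W$. There $e^{W/m_i}\le e$, and $m_i\le\max\{2W,n\}$ by minimality. Thus $W-\hat w<4e\delta\max\{W,n/2\}$, and $4e\delta<\beta$.
\end{proof}

\subsection{Putting things together}
Since $\varepsilon=O(1)$, we have $1/\rho=O(1/\varepsilon)$. By~\eqref{eq:param}, $n=O(\log(u)\varepsilon^{-2}\beta^{-2})$, so $\tau=Ln$ is as claimed. By Lemmas~\ref{lem:conc} and~\ref{lem:max}, with probability at least $1-1/u$,
\[
|\hat w-W|<\beta W+\beta n/2=\beta W+O\bigl(\log(u)\varepsilon^{-2}\beta^{-1}\bigr).
\]
Evaluating~\eqref{eq:est} takes one pass over the sketch and $L$ logarithms, so time $O(\tau)$. This proves part~1.

Privacy is Lemma~\ref{lem:privacy}. To compute the sketch, draw $\varphi$ in time $O(\tau)$. Then, for each $j$ with $x_j=1$, find the level of $j$ (if it has one) with $O(L)$ comparisons and flip bit $h(j)$ of that level. The total time is $O(\Vert x\Vert_0\log(u)+\tau)$, which proves part~2.\qed

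\section{Distributed Streaming Implementation}\label{sec:streaming}

In a stream an element may occur many times, and its occurrences would cancel in pairs. The remedy in~\cite{PS21} is to insert each occurrence with probability $1/2$, using fresh coins. Theorem~\ref{thm:main} covers this variant directly.

Let $A$ be the set of elements in the stream. Each $j\in A$ is inserted an odd number of times with probability $1/2$, independently of the others. It therefore flips cell $(i,k)$ with probability $w_j/(4m_i)$, and the sketch has exactly the distribution of a noisy KOR sketch of $x_A$ for the weights $w/2$. The estimator~\eqref{eq:est} does not use the weights, so $2\hat w$ estimates $\sum_{j\in A}w_j$ with the guarantee of Theorem~\ref{thm:main}.

Once the coins are fixed, removing all occurrences of one element changes at most one coordinate of the sketched vector. So Lemma~\ref{lem:privacy} gives privacy for each outcome of the coins, and hence on average over them. Finally, the sum of the sketches of two streams is a sketch of their concatenation with noise from $\mathcal N_{\varepsilon'}$. With the parameters of Section~\ref{sec:merging}, it estimates the weight of the \emph{union} within the bound of Corollary~\ref{cor:diff}.

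\begin{thebibliography}{99}

\bibitem{DW20}
L.~D\"umbgen and J.~A. Wellner.
The density ratio of Poisson binomial versus Poisson distributions.
\emph{Statistics \& Probability Letters}, 165, 2020. arXiv:1910.03444.

\bibitem{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith.
Calibrating noise to sensitivity in private data analysis.
In \emph{TCC}, 2006.

\bibitem{HTC23}
J.~Hehir, D.~Ting, and G.~Cormode.
Sketch-Flip-Merge: Mergeable sketches for private distinct counting.
In \emph{ICML}, 2023. arXiv:2302.02056.

\bibitem{Hoeffding63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{KKMM13}
K.~Kenthapadi, A.~Korolova, I.~Mironov, and N.~Mishra.
Privacy via the Johnson--Lindenstrauss transform.
\emph{Journal of Privacy and Confidentiality}, 5(1), 2013.

\bibitem{KOR98}
E.~Kushilevitz, R.~Ostrovsky, and Y.~Rabani.
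Efficient search for approximate nearest neighbor in high dimensional spaces.
In \emph{STOC}, 1998.

\bibitem{MMPRTV10}
A.~McGregor, I.~Mironov, T.~Pitassi, O.~Reingold, K.~Talwar, and S.~Vadhan.
The limits of two-party differential privacy.
In \emph{FOCS}, 2010.

\bibitem{MMNW11}
D.~Mir, S.~Muthukrishnan, A.~Nikolov, and R.~N. Wright.
Pan-private algorithms via statistics on sketches.
In \emph{PODS}, 2011.

\bibitem{MPP14}
M.~Mitzenmacher, R.~Pagh, and N.~Pham.
Efficient estimation for high similarities using odd sketches.
In \emph{WWW}, 2014.

\bibitem{MU05}
M.~Mitzenmacher and E.~Upfal.
\emph{Probability and Computing}.
Cambridge University Press, 2005; second edition 2017.

\bibitem{PS21}
R.~Pagh and N.~M. Stausholm.
Efficient differentially private $F_0$ linear sketching.
In \emph{ICDT}, article~18, 2021. arXiv:2001.11932.

\bibitem{Wang23}
D.~Wang.
Probabilistic counting in generalized turnstile models.
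arXiv:2310.14977, 2023.

\bibitem{Warner65}
S.~L. Warner.
Randomized response: A survey technique for eliminating evasive answer bias.
\emph{Journal of the American Statistical Association}, 60(309):63--69, 1965.

\end{thebibliography}
\end{document}
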